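\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\1{\mathbf{1}}
\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cP{\mathscr{P}}
\def\cZ{\mathscr{Z}}
\def\cBG{\mathscr{BG}}
\def\cMBG{\mathscr{MBG}}
\def\gB{\mathfrak{B}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\conv{\mathrm{conv}}
\def\rk{\mathrm{rk}}
\def\dist{\mathrm{dist}}

\begin{document}
\title{On the faces of the polytopes of balanced games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

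\begin{abstract}
We determine all faces of the polytope of nonnegative normalized TU-games on $n$
players having a nonempty core. We characterize adjacency for every pair of
vertices, and show that the adjacency graph has diameter $n+1$ for $n\geqslant 6$.
Every 0-1-polytope with at most $n$ vertices is a face of this polytope, and the
bound $n$ is optimal for $n\geqslant4$. The polytope is combinatorial if and only
if $n\leqslant 4$, which corrects a published statement. We then characterize the
vertices of the polytope of monotone balanced games, a problem left open by
Garcia-Segador, Grabisch and Miranda. Their number is $2^{(\gamma+o(1))2^n}$ for a
constant $1.04<\gamma\leqslant 2$, and every rational monotone game is
proportional to a subgame of such a vertex. Lastly, we describe the core along
the edges of the first polytope.
\end{abstract}

{\bf MSC subject classification:} Primary 91A12, Secondary 52B05, 52B12

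\section{Introduction}
A TU-game on a set $N$ of $n$ players gives a worth $v(S)$ to each coalition
$S\subseteq N$. Its core consists of the divisions of $v(N)$ under which no
coalition gets less than its worth. By the theorem of Bondareva \cite{bon63} and
Shapley \cite{sha67}, the games with a nonempty core, called {\it balanced}, are
the solutions of a finite system of linear inequalities. They form a polyhedral
cone $\cBG(n)$, whose facets were studied by Kroupa and Studen\'y \cite{krst19}.

Garcia-Segador, Grabisch and Miranda \cite{ggm} found the extremal rays and facets
of $\cBG(n)$ and of its section $\cBG_\alpha(n)$ by $v(N)=\alpha$. They also found
the vertices and facets of the polytope $\cBG_+(n)$ of nonnegative balanced games
with $v(N)=1$. They gave adjacency criteria for the vertices having exactly one
veto player, and stated that $\cBG_+(n)$ is combinatorial. They left open the
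adjacency of rays and of facets of the cones, and the characterization of the
vertices of the polytope $\cMBG(n)$ of monotone balanced games with $v(N)=1$. The
sequel \cite{gglm} deals with projection on the cones and with the proportion of
their faces on which the core is a singleton. Monotone balanced games are known in
decision theory as capacities avoiding sure loss; extreme points of such classes
of set functions have been computed for small $n$ by Quaeghebeur and de Cooman
\cite{qudc08}.

\medskip

The aim of this paper is to describe the faces of every dimension. We start from a
formula for the dimension of a face (Theorem~\ref{th:dim}), which applies to all
the above polyhedra. For the cones, it settles the adjacency of rays and of
facets. The main results concern the two polytopes.

For $\cBG_+(n)$, we give the whole face lattice (Theorem~\ref{th:faces}) and an
adjacency criterion with no restriction on the vertices (Theorem~\ref{th:adj}).
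The polytope turns out to be universal: every 0-1-polytope with at most $n$
vertices is one of its faces (Theorem~\ref{th:univ}). In particular, it is {\it
not} combinatorial when $n\geqslant 5$, and two of the adjacency criteria of
\cite{ggm} have to be corrected (Example~\ref{ex:five}). We compute the diameter
of its graph for every $n$ (Theorem~\ref{th:diam}); the general bound for
0-1-polytopes \cite{nad89} would only give $2^n-2$. We also remove the hypothesis
$n\leqslant 4$ from the theorem of \cite{ggm} on the core along an edge
(Theorem~\ref{th:core}).

For $\cMBG(n)$, we give the facets and characterize the vertices
(Theorem~\ref{th:mon}). We show that the vertices have arbitrary subgames
(Theorem~\ref{th:sub}), and we find the order of growth of the logarithm of their
number (Theorem~\ref{th:count}).

\medskip

Several ideas come from elsewhere. Describing a face by the connected parts of
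level sets is classical for order polytopes \cite{sta86} and marked order
polyhedra \cite{peg18}. Lemma~\ref{lem:dec} is an instance of the description by
Balas \cite{bal98} of the convex hull of a union of polytopes.
Theorem~\ref{th:univ} is modeled on the result of Billera and Sarangarajan
\cite{bisa96} for traveling salesman polytopes; see \cite{grti26} for a facial
embedding in another cone related to games. Lemma~\ref{lem:four} is the known
bound on the number of vertices of an alcoved polytope \cite{ggp97,dest04}.

Section~\ref{sec:bc} fixes the notation. Section~\ref{sec:bg} proves the dimension
formula and treats the cones. Sections~\ref{sec:bg+} and~\ref{sec:mbg} deal with
$\cBG_+(n)$ and $\cMBG(n)$, Section~\ref{sec:pc} with the core along edges, and
Section~\ref{sec:con} concludes. Statements of \cite{ggm} are numbered as in its
arXiv version.

\section{Basic concepts}\label{sec:bc}
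Let $N=\{1,\ldots,n\}$ with $n\geqslant 2$, and
$\cP=2^N\setminus\{\varnothing,N\}$. It is convenient to count $\varnothing$ as a
coalition. A {\it game} is a map $v:2^N\to\RR$ with $v(\varnothing)=0$. The game
$\delta_S$ takes the value 1 at $S$ and 0 elsewhere. We write $\1^S$ for the
characteristic vector of $S$, and $\rk\,\cA$ for the rank of
$\{\1^S:S\in\cA\}$. A vector $x\in\RR^N$ is identified with the additive game
$x(S)=\sum_{i\in S}x_i$. The {\it core} of $v$ is
\[
C(v)=\{x\in\RR^N: x(N)=v(N),\ x(S)\geqslant v(S)\ \forall S\subseteq N\}.
\]
If it is a singleton, $v$ has a {\it point core}. A coalition $S$ is {\it tight}
for $x$ if $x(S)=v(S)$.

A collection $\cB\subseteq\cP$ is {\it balanced} if
$\sum_{S\in\cB}\lambda_S\1^S=\1^N$ for some positive weights $\lambda_S$. Unions
of balanced collections are balanced. By Stiemke's lemma, a nonempty $\cB$ is
balanced iff every $y\in\RR^N$ with $y(N)=0$ which is nonnegative on $\cB$
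vanishes on $\cB$. Let $\gB^*(n)$ be the set of minimal balanced collections in
$\cP$; their weights $\lambda^\cB_S$ are unique. The Bondareva--Shapley theorem
says that $C(v)\neq\varnothing$ iff
\begin{equation}\label{eq:bs}
\sum_{S\in\cB}\lambda^\cB_Sv(S)\leqslant v(N),\quad\forall\cB\in\gB^*(n).
\end{equation}

For a balanced game $v$, a coalition is {\it effective} if it is tight for every
core element. Let $\cE(v)$ be the set of effective coalitions, and
$\cB(v)=\cE(v)\cap\cP$. By averaging, some core element is tight on $\cE(v)$ only;
we call such an element {\it generic}. Hence $\dim C(v)=n-\rk\,\cE(v)$.

\begin{lemma}\label{lem:eff}
Let $v$ be a balanced game.
\begin{enumerate}
\item If $\cB$ is balanced and some $x\in C(v)$ is tight on $\cB$, then
$\cB\subseteq\cB(v)$. The inequality (\ref{eq:bs}) of a collection
$\cB\in\gB^*(n)$ is an equality iff $\cB\subseteq\cB(v)$.
\item (\cite{lagrsu23}, see \cite[Lemma 8]{ggm}) $\cB(v)$ is the union of the
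collections $\cB\in\gB^*(n)$ for which (\ref{eq:bs}) is an equality. In
particular, it is balanced or empty.
\end{enumerate}
\end{lemma}
The first assertion holds because, for $x\in C(v)$, the sum of nonnegative terms
$\sum_{S\in\cB}\lambda_S(x(S)-v(S))$ equals $v(N)-\sum_{S\in\cB}\lambda_Sv(S)$,
which does not depend on $x$.

We recall the vertices of $\cBG_+(n)$ \cite[Theorems 8 and 9, Proposition 2]{ggm}.
The {\it veto set} of $\cD\subseteq\cP$ is $V(\cD)=\bigcap\cD$, with
$V(\varnothing)=N$. The vertices are the games
$v_\cD=\delta_N+\sum_{S\in\cD}\delta_S$ with $V(\cD)\neq\varnothing$, and
\[
C(v_\cD)=\conv\{\1^{\{i\}}:i\in V(\cD)\}.
\]
We often call $\cD$ itself a vertex. For $\cA\subseteq\cP$ and $i\in N$, we put
$\cA^i=\{S\in\cA:i\in S\}$.

\section{The polyhedra $\cBG(n)$ and $\cBG_\alpha(n)$}\label{sec:bg}
\subsection{Dimension of a face}
Let $\Gamma$ be any set of ordered pairs of coalitions, and let
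\[
P_\Gamma=\{v\in\cBG_1(n):v(S)\leqslant v(T)\ \ \forall (S,T)\in\Gamma\}.
\]
We obtain $\cBG_1(n)$ with no pair, $\cBG_+(n)$ with the pairs $(\varnothing,S)$,
$S\in\cP$, and $\cMBG(n)$ with the pairs $(S,S\cup\{i\})$, $i\notin S$.

\begin{definition}
The {\it plateaus} of $v\in P_\Gamma$ are the connected components of the graph on
$2^N$ whose edges are the pairs $(S,T)\in\Gamma$ with $v(S)=v(T)$. A {\it tie} is
a vector $\1^S-\1^T$, where $S,T$ are effective and lie in the same plateau.
\end{definition}

\begin{theorem}\label{th:dim}
Let $v\in P_\Gamma$. Let $q(v)$ be the number of plateaus containing no effective
coalition, and $t(v)$ the rank of the set of ties. The smallest face of $P_\Gamma$
containing $v$ has dimension
\[
q(v)+\big(\rk\,\cE(v)-1-t(v)\big),
\]
and both terms are nonnegative.
\end{theorem}

\begin{proof}
The dimension is that of the space $L$ of games $u$ such that
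$v\pm\epsilon u\in P_\Gamma$ for small $\epsilon>0$. We claim that $u\in L$ iff
$u(N)=0$, $u$ is constant on each plateau, and some $y\in\RR^N$ coincides with $u$
on $\cE(v)$.

Suppose that these conditions hold, and let $x$ be a generic core element. For
small $\epsilon$, the games $v\pm\epsilon u$ satisfy the constraints of $\Gamma$,
and $x\pm\epsilon y\in C(v\pm\epsilon u)$. Conversely, let $u\in L$. The first two
conditions are clear. Take $x^\pm\in C(v\pm\epsilon u)$. Their average is in
$C(v)$, hence is tight on $\cE(v)$. This forces $x^\pm(S)=v(S)\pm\epsilon u(S)$
for $S\in\cE(v)$, and $y=(x^+-x^-)/(2\epsilon)$ proves the claim.

Let $Y$ be the space of vectors orthogonal to $\1^N$ and to all ties. Core
elements are orthogonal to the ties but not to $\1^N$, so $\dim Y=n-1-t(v)$. By
the claim, an element of $L$ is given by arbitrary values on $q(v)$ plateaus,
together with the restriction to $\cE(v)$ of some $y\in Y$. The vectors vanishing
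on $\cE(v)$ form a subspace of $Y$ of dimension $n-\rk\,\cE(v)$. Hence the
restrictions form a space of dimension $\rk\,\cE(v)-1-t(v)$.
\end{proof}

\subsection{Adjacency of facets and of extremal rays}
That a face of $\cBG(n)$ is determined by the union of the collections defining it
is already used in \cite{gglm}. We record the precise correspondence.

\begin{proposition}\label{pr:cone}
The nonempty faces of $\cBG(n)$, and those of $\cBG_\alpha(n)$, are in bijection
with the collections $\cB\subseteq\cP$ which are balanced or empty. The face of
$\cB$ is $\cF(\cB)=\{v:\cB\subseteq\cB(v)\}$, and its codimension is
$|\cB|-\rk(\cB\cup\{N\})+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eff}, the smallest face containing $v$ is $\cF(\cB(v))$. If
$\cB$ is balanced or empty, the game $v=-\sum_{S\in\cP\setminus\cB}\delta_S$ has
the core element $0$, so that $\cB(v)=\cB$. Adding an additive game does not
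change $\cB(v)$. Thus each $\cBG_\alpha(n)$ is a translate of $\cBG_1(n)$, and
$\cBG(n)$ is its product with a line. Now apply Theorem~\ref{th:dim} with
$\Gamma=\varnothing$, where $q(v)=2^n-2-|\cB|$ and $t(v)=0$.
\end{proof}

For $n\geqslant3$, the extremal rays of $\cBG(n)$ modulo its lineality space (the
additive games) are the $2^n-2$ rays $-\delta_S$, $S\in\cP$
\cite[Theorem 3]{ggm}; the ray called $r_i$ there is equivalent to
$-\delta_{\{i\}}$.

\begin{corollary}\label{cor:cone}
Let $n\geqslant 3$.
\begin{enumerate}
\item The facets of $\cB_1,\cB_2\in\gB^*(n)$ are adjacent iff
$|\cB_1\cup\cB_2|=\rk(\cB_1\cup\cB_2)+1$.
\item Any $k<2^{n-2}$ extremal rays generate, with the lineality space, a face of
$\cBG(n)$ of dimension $n+k$. This fails for $k=2^{n-2}$. In particular, any two
extremal rays are adjacent when $n\geqslant 4$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The two facets intersect in $\cF(\cB_1\cup\cB_2)$. The condition says that this
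face has codimension 2.

2. The face $\cF(\cB)$ is generated by the additive games and the $-\delta_S$ with
$S\in\cP\setminus\cB$, and it contains no other $-\delta_S$. Let $y(N)=0$ and
$y_i\neq0$. For $S\not\ni i$, at most one of $y(S)$ and $y(S\cup\{i\})$ is zero.
As $y(N\setminus S)=-y(S)$, the vector $y$ is negative on at least $2^{n-2}$
coalitions. So if $|\cA|=k<2^{n-2}$, the collection $\cB=\cP\setminus\cA$ is
balanced and has rank $n$, and $\dim\cF(\cB)=n+k$. On the other hand, for
$\cA=\{S:1\in S,\,2\notin S\}$, the vector $\1^{\{2\}}-\1^{\{1\}}$ shows that
$\cP\setminus\cA$ is not balanced.
\end{proof}

\section{The polytope $\cBG_+(n)$}\label{sec:bg+}
\subsection{Faces}
For $v\in\cBG_+(n)$, let $\cZ(v)=\{S\in\cP:v(S)=0\}$. Call a pair $(\cB,\cZ)$ of
subcollections of $\cP$ {\it admissible} if $\cB$ is balanced or empty, and
$\cB\cap\cZ=2^K\setminus\{\varnothing\}$ for some $K\subsetneq N$, possibly empty.

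\begin{theorem}\label{th:faces}
The map
\[
(\cB,\cZ)\mapsto\cF(\cB,\cZ)=\{v\in\cBG_+(n):\cB\subseteq\cB(v),\ \cZ\subseteq\cZ(v)\}
\]
is a bijection from the admissible pairs to the nonempty faces of $\cBG_+(n)$,
which reverses inclusion in both directions. Moreover,
\[
\dim\cF(\cB,\cZ)=|\cP\setminus(\cB\cup\cZ)|+\rk(\cB\cup\{N\})-|K|-1,
\]
and the vertices of $\cF(\cB,\cZ)$ are the collections $\cD$ such that
$\cB^i\subseteq\cD\subseteq\cP^i\setminus\cZ$ for some $i\in N\setminus K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:eff}, the smallest face containing $v$ is
$\cF(\cB(v),\cZ(v))$. So the first assertion amounts to showing that the pairs
$(\cB(v),\cZ(v))$ are exactly the admissible ones.

Given $v$, take a generic $x\in C(v)$ and put $K=\{i:x_i=0\}$. Since
$0\leqslant v(S)\leqslant x(S)$, a coalition $S\in\cP$ lies in
$\cB(v)\cap\cZ(v)$ iff $x(S)=0$, that is, iff $S\subseteq K$. Hence the pair is
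admissible.

Conversely, let $(\cB,\cZ)$ be admissible, and let $x$ be the uniform probability
vector on $N\setminus K$. Define $v=x$ on $\cB\cup\{N\}$, $v=0$ on $\cZ$, and
$v=x/2$ elsewhere. This is consistent, because $x(S)=0$ for $S\in\cP$ exactly when
$S\in\cB\cap\cZ$. For the same reason, $\cZ(v)=\cZ$, and the coalitions of $\cP$
which are tight for $x\in C(v)$ are exactly those of $\cB$. By
Lemma~\ref{lem:eff}, $\cB(v)=\cB$.

The plateaus of this game are $\cZ\cup\{\varnothing\}$ and the remaining
coalitions taken one by one. The effective coalitions in the first plateau are the
subsets of $K$. Thus $q(v)=|\cP\setminus(\cB\cup\cZ)|$ and $t(v)=|K|$, and
Theorem~\ref{th:dim} gives the dimension.

Finally, let $\cD$ be a vertex and $i\in V(\cD)$. The core element $\1^{\{i\}}$ of
$v_\cD$ is tight on $\cB$ iff $\cB^i\subseteq\cD$. Hence $v_\cD\in\cF(\cB,\cZ)$
iff $\cB^i\subseteq\cD\subseteq\cP^i\setminus\cZ$. This is impossible for
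$i\in K$, since then $\{i\}\in\cB^i\cap\cZ$.
\end{proof}

The next lemma relates core elements to decompositions into vertices.

\begin{lemma}\label{lem:dec}
Let $v\in\cBG_+(n)$ and $x\in C(v)$. There are numbers $\mu_{k,\cD}\geqslant0$,
indexed by the vertices $\cD$ and the players $k\in V(\cD)$, such that
$v=\sum_{k,\cD}\mu_{k,\cD}v_\cD$ and $x_k=\sum_\cD\mu_{k,\cD}$ for all $k$.
\end{lemma}

\begin{proof}
For $x_k>0$, put $v^k(S)=v(S)/x(S)$ if $k\in S$, and $v^k(S)=0$ otherwise. Then
$v=\sum_kx_kv^k$. The game $v^k$ has values in $[0,1]$, so it lies in the cube
whose vertices are the $v_\cD$ with $\cD\subseteq\cP^k$.
\end{proof}

\subsection{Adjacency of vertices}
For two distinct vertices $\cD_1,\cD_2$, we write
\[
\cA_1=\cD_1\setminus\cD_2,\quad \cA_2=\cD_2\setminus\cD_1,\quad V_j=V(\cD_j),\quad
R=V(\cD_1\cap\cD_2)\setminus(V_1\cup V_2).
\]
Note that each player of $R$ is missing from some member of $\cA_1$ and from some
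member of $\cA_2$.

\begin{theorem}\label{th:adj}
Two distinct vertices $\cD_1,\cD_2$ are adjacent iff either
$|\cA_1|+|\cA_2|=1$, or $\cA_1,\cA_2$ are both nonempty and the following two
conditions hold:
\begin{enumerate}
\item[(a)] the members of $\cA_1$ are disjoint from $V_2$, and those of $\cA_2$
are disjoint from $V_1$;
\item[(b)] no probability vector $y$ supported on $R$ satisfies
$y(S)+y(T)\geqslant1$ for all $S\in\cA_1$, $T\in\cA_2$.
\end{enumerate}
Condition (b) holds iff there are probability vectors $p$ on $\cA_1$ and $q$ on
$\cA_2$ such that
\begin{equation}\label{eq:pq}
\sum_{S\in\cA_1^k}p_S+\sum_{T\in\cA_2^k}q_T<1,\quad\forall k\in R.
\end{equation}
\end{theorem}

\begin{proof}
The last assertion is trivial if $R=\varnothing$. Otherwise it is the minimax
theorem, applied to the matrix with entries $\1^S_k+\1^T_k$, whose rows are the
players $k\in R$ and whose columns are the pairs $(S,T)$; the vectors $p,q$ are
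the marginals of an optimal distribution on the columns.

$\Rightarrow)$ Assume $|\cA_1|+|\cA_2|\geqslant2$. If one of $\cA_1,\cA_2$ is
empty, or if (a) fails, then up to symmetry some $S\in\cA_2$ meets $V_1$. The
collections $\cD_3=\cD_1\cup\{S\}$ and $\cD_4=\cD_2\setminus\{S\}$ are then
vertices different from $\cD_1,\cD_2$, and
\begin{equation}\label{eq:par}
v_{\cD_1}+v_{\cD_2}=v_{\cD_3}+v_{\cD_4}.
\end{equation}
So $\cD_1,\cD_2$ are not adjacent.

Suppose now that $\cA_1,\cA_2$ are nonempty and that $y$ violates (b). Put
$\lambda=\min_{S\in\cA_1}y(S)$. Then $y(T)\geqslant1-\lambda$ on $\cA_2$, and $y$
equals 1 on $\cD_1\cap\cD_2$. Hence $y$ is in the core of
$v=\lambda v_{\cD_1}+(1-\lambda)v_{\cD_2}$. By Lemma~\ref{lem:dec}, $v$ is a
convex combination of vertices having a veto player in $R$. These differ from
$\cD_1,\cD_2$, so the segment is not an edge.

$\Leftarrow)$ If $|\cA_1|+|\cA_2|=1$, the segment is an edge of the unit cube,
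hence of $\cBG_+(n)$. Otherwise take $p,q$ as in (\ref{eq:pq}). After a small
perturbation, all their entries are positive. Consider the face on which $v=1$ on
$\cD_1\cap\cD_2$ and $v=0$ on $\cP\setminus(\cD_1\cup\cD_2)$, and the linear form
\[
\varphi(v)=\sum_{S\in\cA_1}p_Sv(S)+\sum_{T\in\cA_2}q_Tv(T).
\]
A vertex $\cD$ of this face has a veto player $k\in R\cup V_1\cup V_2$. If
$k\in R$, then $\varphi(v_\cD)<1$ by (\ref{eq:pq}). If $k\in V_1$, then
$\cD\cap\cA_2=\varnothing$ by (a), so $\varphi(v_\cD)\leqslant1$ with equality
exactly for $\cD=\cD_1$. The case $k\in V_2$ is symmetric. Thus the maximum of
$\varphi$ on the face is attained exactly on the segment, which is an edge.
\end{proof}

We call an edge a {\it flip} if $|\cA_1|+|\cA_2|=1$, and a {\it jump} otherwise.

\subsection{Which polytopes are faces?}
For $r\geqslant3$, let $Q_r\subset\RR^r$ be the convex hull of the unit vectors
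$e_1,\ldots,e_r$, of $0$, and of $\1=(1,\ldots,1)$. It is a bipyramid over a
simplex. Up to a factor, its $r+2$ vertices satisfy a single affine relation,
\begin{equation}\label{eq:bip}
e_1+\cdots+e_r=\1+(r-1)\cdot0,
\end{equation}
and this relation involves all of them.

\begin{theorem}\label{th:univ}
Every 0-1-polytope with at most $n$ vertices is affinely isomorphic to a face of
$\cBG_+(n)$. For $n\geqslant4$, the polytope $Q_{n-1}$, which has $n+1$ vertices,
is not.
\end{theorem}

\begin{proof}
Let $z^1,\ldots,z^n\in\{0,1\}^d$ list the vertices, with repetitions if needed. We
may assume that they are not all equal, and delete the constant coordinates. Then
$S_j=\{i:z^i_j=1\}$ belongs to $\cP$ for $j=1,\ldots,d$. The collection $\cB$ of
all $S_j$ and $N\setminus S_j$ is a union of partitions, so
$(\cB,\cP\setminus\cB)$ is admissible with $K=\varnothing$. By
Theorem~\ref{th:faces}, the vertices of its face are $\cB^1,\ldots,\cB^n$. The map
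$v\mapsto(v(S_1),\ldots,v(S_d))$ sends $v_{\cB^i}$ to $z^i$. It is injective on
the face, because there $v(N\setminus S_j)=1-v(S_j)$ and $v=0$ on
$\cP\setminus\cB$.

Suppose now that $\cF(\cB,\cZ)$ is affinely isomorphic to $Q_{n-1}$, with
$n\geqslant4$. If $\cB\cup\cZ=\cP$, the face has at most $n$ vertices. So there is
some $S\in\cP\setminus(\cB\cup\cZ)$. Since $S\notin\cZ$, some vertex $\cD$ of the
face contains $S$. Since $S\notin\cB$, for any such vertex $\cD\setminus\{S\}$ is
in the face too. If two vertices contain $S$, we obtain an affine relation among
four vertices. If only one does, this vertex takes part in no affine relation.
Both cases contradict (\ref{eq:bip}).
\end{proof}

A 0-1-polytope is {\it combinatorial} \cite{napu81} if any two nonadjacent
vertices have the same sum as two other vertices.

\begin{corollary}\label{cor:comb}
$\cBG_+(n)$ is combinatorial iff $n\leqslant4$.
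\end{corollary}

\begin{proof}
The property is inherited by faces. In $Q_3$, the vertices $0$ and $\1$ are not
adjacent by (\ref{eq:bip}), and no two unit vectors have sum $\1$. By
Theorem~\ref{th:univ}, $\cBG_+(n)$ is not combinatorial for $n\geqslant5$.

Let $n\leqslant4$ and let $\cD_1,\cD_2$ be nonadjacent. In view of (\ref{eq:par}),
we may assume that $\cA_1,\cA_2$ are nonempty, that (a) holds, and that some $y$
violates (b). By (a), $V_1$ and $V_2$ are disjoint, so $|R|\leqslant2$. For each
$k\in R$, the minima of $y$ on $\cA_1$ and on $\cA_2$ are at most $1-y_k$. As
their sum is at least 1, it follows that $R=\{k,l\}$, that $y_k=y_l=1/2$, and that
both minima equal $1/2$. So each member of $\cA_1\cup\cA_2$ contains $k$ or $l$.
Add to $\cD_1\cap\cD_2$ those which contain $k$ to form $\cD_3$, and the others to
form $\cD_4$. These are vertices with veto players $k$ and $l$, hence different
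from $\cD_1,\cD_2$, and they satisfy (\ref{eq:par}).
\end{proof}

\begin{example}\label{ex:five}
Let $n=5$, $\cD_1=\{13,14,15\}$ and $\cD_2=\{245,235,234\}$, where $13$ stands for
$\{1,3\}$, and so on. This pair is presented as adjacent in
\cite[Example 4]{ggm}. However, the vertices
\[
\cD_3=\{13,235,234\},\quad\cD_4=\{14,245,234\},\quad\cD_5=\{15,245,235\}
\]
satisfy $v_{\cD_3}+v_{\cD_4}+v_{\cD_5}=v_{\cD_1}+2v_{\cD_2}$. These five vertices
form a face isomorphic to $Q_3$. The example refutes Lemma~5, the first assertion
of Theorem~12, and the sufficiency part of Theorem~14 in \cite{ggm}. Adding a sixth
player, and adding the coalition $12345$ to the five collections, refutes the
sufficiency part of Theorem~15 there. The gap is in the proof of that Lemma~5: a
segment which is not an edge meets the convex hull of the other vertices, but it
need not meet a segment joining two of them.
\end{example}

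\begin{remark}
The Hamilton-connectedness of the graph of $\cBG_+(n)$, which \cite{ggm} derives
from the combinatorial property, remains true. Indeed, Naddef and Pulleyblank
\cite{napu84} proved that the graph of any 0-1-polytope is a hypercube or is
Hamilton-connected, and $\varnothing$, $\{\{1\}\}$, $\{\{2\}\}$ form a triangle.
\end{remark}

\subsection{Diameter}
We write $\dist$ for the distance in the adjacency graph. Short paths are obtained
by passing the veto from one player to the next.

\begin{lemma}\label{lem:jump}
Let $\cD_1,\cD_2$ be vertices with $\{j\}\in\cD_2$ and $j\notin V_1$. Suppose that
each coalition containing $j$ and meeting $V_1$ belongs to both collections or to
neither. Then $\cD_1,\cD_2$ are adjacent.
\end{lemma}

\begin{proof}
We have $V_2=\{j\}$ and $\{j\}\in\cA_2$. Some member of $\cD_1$ misses $j$, so
$\cA_1\neq\varnothing$. The hypothesis gives (a). Inequality (\ref{eq:pq}) holds
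with $p$ uniform and $q$ concentrated on $\{j\}$.
\end{proof}

\begin{lemma}\label{lem:tour}
Let $\cD,\cD'$ be vertices, and let $c_1,\ldots,c_k$, $k\geqslant1$, be distinct
players with $c_1\notin V(\cD)$ and $c_k\notin V(\cD')$. Suppose that each
$S\in\cP$ which contains $c_1,\ldots,c_k$ and meets both $V(\cD)$ and $V(\cD')$
belongs to both collections or to neither. Then $\dist(\cD,\cD')\leqslant k+1$.
\end{lemma}

\begin{proof}
For $1\leqslant t\leqslant k$, consider the vertex
\begin{equation}\label{eq:ct}
\cC_t=\{\{c_t\}\}\cup\{S\in\cD:c_1,\ldots,c_t\in S\}\cup
\{S\in\cD':c_t,\ldots,c_k\in S\}.
\end{equation}
The collections $\cC_t$ and $\cC_{t+1}$ agree on the coalitions containing both
$c_t$ and $c_{t+1}$. By the hypothesis, $\cC_1$ and $\cD$ agree on the coalitions
containing $c_1$ and meeting $V(\cD)$, and symmetrically for $\cC_k$ and $\cD'$.
By Lemma~\ref{lem:jump}, $\cD,\cC_1,\ldots,\cC_k,\cD'$ is a path.
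\end{proof}

\begin{theorem}\label{th:diam}
The adjacency graph of $\cBG_+(n)$ has diameter $1$ if $n=2$, diameter $n$ if
$3\leqslant n\leqslant5$, and diameter $n+1$ if $n\geqslant6$.
\end{theorem}

\begin{proof}
$\cBG_+(2)$ is a triangle, so let $n\geqslant3$.

\medskip\noindent
{\it 1. Upper bounds.} Let $\cD\neq\cD'$ have veto sets $V,V'$. Suppose first that
$\cD'=\varnothing$. Choose $i\in V$ and list the other players as
$c_1,\ldots,c_{n-1}$ with $c_1\notin V$. Formula (\ref{eq:ct}) gives a path from
$\cD$ to $\cC_{n-1}=\{\{c_{n-1}\}\}$, which is adjacent to $\varnothing$. So the
distance is at most $n$.

Let now $\cD,\cD'$ be nonempty. There are distinct players $c\notin V$ and
$c'\notin V'$, since otherwise both collections would equal $\{N\setminus\{c\}\}$
for some $c$. Listing all players from $c$ to $c'$, Lemma~\ref{lem:tour} gives
$\dist(\cD,\cD')\leqslant n+1$. If some player $i$ lies in $V\cap V'$, we can omit
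$i$ from the list, because $N\setminus\{i\}$ is in neither collection. The
distance is then at most $n$.

It remains to obtain the bound $n$ when $n\leqslant5$ and $V\cap V'=\varnothing$.
We may assume $|V|\leqslant|V'|$, so that $|V|\leqslant2$. Choose $j\in V'$ and
put $\cD''=\cD'\cup\{\{j\}\}$, which is at distance at most 1 from $\cD'$.
\begin{itemize}
\item If $V=\{a\}$, Lemma~\ref{lem:tour} with the players of $N\setminus\{a,j\}$
gives $\dist(\cD,\cD'')\leqslant n-1$.
\item If $V=\{a,b\}$, then $n\geqslant4$. Let $\cD^*=\cD\cup\{N\setminus\{b\}\}$
if $N\setminus\{b\}\in\cD'$, and $\cD^*=\cD\cup\{\{a\}\}$ otherwise. Then $\cD^*$
is adjacent to $\cD$, has veto set $\{a\}$, and agrees with $\cD''$ on
$N\setminus\{b\}$. Lemma~\ref{lem:tour} with the players of $N\setminus\{a,b,j\}$
gives $\dist(\cD^*,\cD'')\leqslant n-2$.
\end{itemize}

\noindent
{\it 2. A counting inequality.} Consider a path with $m$ steps. Let $U$ be the set
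of players $i$ such that some vertex of the path has veto set $\{i\}$, and let
$W=N\setminus U$. The {\it label} of a vertex is the intersection of its veto set
with $U$.

Flipping a coalition $N\setminus C$ changes the veto set only inside $C$, so it
keeps the label if $C\subseteq W$. By condition (a), $N\setminus C$ can enter by a
jump only if the old veto set is contained in $C$. It can leave by a jump only if
the new veto set is contained in $C$. In particular, for $c\in W$, the coalition
$N\setminus\{c\}$ enters and leaves only by flips.

Assume that for each $c\in W$, the coalition $N\setminus\{c\}$ belongs to exactly
one end of the path, and mark one of its flips. Let $e$ be the number of unmarked
steps which keep the label. Let $\ell$ be the number of distinct labels which are
not singletons. There are $|U|+\ell$ distinct labels in all, hence
\begin{equation}\label{eq:count}
m\geqslant|W|+e+(|U|+\ell-1)=n-1+e+\ell.
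\end{equation}
If equality holds, each label is carried by consecutive vertices of the path.

\medskip\noindent
{\it 3. The lower bound $n$.} Take a path from $\cP^1$ to $\varnothing$. Then
$1\in U$, so (\ref{eq:count}) applies. The last label is $U$, so $\ell\geqslant1$
if $|U|\geqslant2$. If $U=\{1\}$, consider a step at which the coalition $\{1\}$
leaves. It is unmarked because $n\geqslant3$. Either it keeps the label, or the
empty label occurs. In all cases $e+\ell\geqslant1$, so $m\geqslant n$.

\medskip\noindent
{\it 4. The lower bound $n+1$ for $n\geqslant6$.} Put $V=\{1,2,3\}$ and
$V'=N\setminus V$. Take a path from $\cD=\{S\in\cP:S\supseteq V\}$ to
$\cD'=\{S\in\cP:S\supseteq V'\}$. Again (\ref{eq:count}) applies. Suppose that
$m\leqslant n$, so that $e+\ell\leqslant1$.

If $|V\cap U|\leqslant1$, there are distinct $b,c\in V\cap W$, and
$N\setminus\{b,c\}$ must enter at some step. So one of the following holds:
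\begin{enumerate}
\item[(i)] the first label $V\cap U$ has at least two elements;
\item[(ii)] $N\setminus\{b,c\}$ is flipped, for some distinct $b,c\in V\cap W$;
\item[(iii)] a jump starts from a veto set $\{b,c\}\subseteq V\cap W$, with
$b\neq c$.
\end{enumerate}
Symmetrically, either (i$'$) the last label $V'\cap U$ has at least two elements,
or (ii$'$) $N\setminus\{b',c'\}$ is flipped for some distinct
$b',c'\in V'\cap W$, or (iii$'$) a jump ends at a veto set
$\{b',c'\}\subseteq V'\cap W$.

Each of these events contributes to $e+\ell$. The contributions are all different,
except that (iii) and (iii$'$) both contribute the empty label. Therefore (iii)
and (iii$'$) hold, $e=0$, $\ell=1$, and (\ref{eq:count}) is an equality.

As $e=0$, both jumps change the label. So the vertices with empty label form a
subpath, which starts with veto set $\{b',c'\}$, ends with veto set $\{b,c\}$, and
consists of marked flips. Along it, $b$ joins the veto set, so a flip removes
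$N\setminus\{b\}$. But $e=0$ also implies that this coalition is flipped only
once, and it belongs to $\cD'\setminus\cD$. This is a contradiction.
\end{proof}

\section{The polytope $\cMBG(n)$}\label{sec:mbg}
From now on, plateaus are taken with respect to the pairs $(S,S\cup\{i\})$. For a
monotone game, two comparable coalitions with the same worth lie in the same
plateau.

\subsection{Dimension, facets}
\begin{proposition}
$\cMBG(n)$ has dimension $2^n-2$. Its facets are defined by the inequalities
(\ref{eq:bs}) and by the inequalities $v(S)\leqslant v(S\cup\{i\})$ with
$i\notin S$ and $S\cup\{i\}\neq N$. Their number is $|\gB^*(n)|+n2^{n-1}-n$.
\end{proposition}

\begin{proof}
The inequality $v(N\setminus\{i\})\leqslant1$ follows from $v(\{i\})\geqslant0$
and (\ref{eq:bs}), so it is redundant. Let $x$ be the uniform probability vector
and $\epsilon=1/(2n)$. The game equal to $\epsilon|T|$ for $T\in\cP$ satisfies all
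inequalities strictly, since no $T\in\cP$ is tight for its core element $x$. This
gives the dimension.

For each listed inequality we exhibit a game making it, and no other, an equality.
For $v(S)\leqslant v(S\cup\{i\})$, modify the previous game by putting
$v(S)=v(S\cup\{i\})=\epsilon(|S|+\frac12)$ if $S\neq\varnothing$, and
$v(\{i\})=0$ if $S=\varnothing$. For $\cB\in\gB^*(n)$, take $v=x$ on $\cB$ and
$v=x-\epsilon$ on $\cP\setminus\cB$, and use Lemma~\ref{lem:eff}.
\end{proof}

\subsection{Vertices}
\begin{theorem}\label{th:mon}
A game $v\in\cMBG(n)$ is a vertex iff the following two conditions hold:
\begin{enumerate}
\item[(V1)] every plateau contains an effective coalition;
\item[(V2)] every $y\in\RR^N$ with $y(N)=0$ which is orthogonal to all ties
vanishes on $\cE(v)$.
\end{enumerate}
If $v$ has a point core, (V2) means that the ties have rank $n-1$.
\end{theorem}

\begin{proof}
The two conditions express the vanishing of the two nonnegative terms in
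Theorem~\ref{th:dim}. For a point core, $\rk\,\cE(v)=n$.
\end{proof}

Thus, once the effective coalitions are known, the test consists of a
connectivity check and a rank computation in $\RR^n$.

\begin{example}
Let $n\geqslant3$, and put $v(S)=1/n$ if $|S|=2$ and $v(S)=|S|/n$ otherwise. The
core is the uniform vector, and all coalitions except the pairs are effective.
Singletons and pairs form one plateau, which yields the ties
$\1^{\{i\}}-\1^{\{j\}}$. So $v$ is a vertex. In particular, every rational number
in $[0,1]$ is a value of some vertex for some $n$.
\end{example}

\subsection{Vertex generation}
Let $w$ be a vector of nonnegative integer weights on a set of players. A monotone
game $u$ is {\it $w$-anchored} if $u\leqslant w$ and every plateau of $u$ contains
a coalition $S$ with $u(S)=w(S)$.

Such games can be specified by a few values. A {\it scheme} is a nonnegative
function $g$ on a collection $\cG\ni\varnothing$ of coalitions, called its
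members, such that:
\begin{enumerate}
\item[(S1)] $g(R)\leqslant w(R)$ for every member $R$; we call $R$ tight if
equality holds;
\item[(S2)] $g(R)\leqslant g(R')$ for all members $R\subseteq R'$;
\item[(S3)] every member is joined to a tight member by a sequence of members with
the same value, in which consecutive terms are comparable.
\end{enumerate}
Note that (S2) follows from (S1) when $R'$ is tight. The {\it closure}
$\hat g(S)=\max\{g(R):R\in\cG,\,R\subseteq S\}$ is a monotone game which extends
$g$ and satisfies $\hat g\leqslant w$. Each $S$ lies in the plateau of a member
attaining the maximum. By (S3), $\hat g$ is $w$-anchored.

We now build a small scheme which takes care of (V2). Fix a set $M$ of players and
$w\in\ZZ_+^M$, and put $\kappa=w(M)+3$. For $n$ large, enlarge $M$ to a set $N$ of
$n$ players as follows. For each $i\in M$, add a group $A_i$ of $\kappa+w_i$
players of weight $\kappa$, and a group $B_i$ of $\kappa$ players of weight
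$\kappa+w_i$, one of whom is called $b_i$. The remaining new players have weight
$\kappa$, and one of them is called $o$. Consider the following pairs $(S,T)$ of
coalitions of equal weight:
\[
\begin{array}{ll}
(\{o\},\{c\}), & c\neq o,\ c\notin M\cup\bigcup_iB_i,\\[2pt]
(\{b_i\},\{c\}), & i\in M,\ c\in B_i\setminus\{b_i\},\\[2pt]
(\{i,o\},\{b_i\})\ \text{ and }\ (A_i,B_i), & i\in M.
\end{array}
\]
The {\it frame} gives the value $w(S)$ to $S$, $T$ and $S\cup T$ for each of these
pairs, and has the further tight members $\varnothing$, $N\setminus\{o\}$ and $N$.
As $\kappa\geqslant3$, no coalition receives two values. Each of the coalitions
$S,T,S\cup T$ has between 1 and $3\kappa$ players outside $M$.

\begin{lemma}\label{lem:frame}
The frame is a scheme. For every scheme $g$ extending it, $\hat g/w(N)$ is a
vertex of $\cMBG(n)$.
\end{lemma}

\begin{proof}
Conditions (S1) and (S3) are clear, and (S2) has to be checked only when $R'$ is a
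union $S\cup T$. The nonempty members strictly contained in $\{o,c\}$ or
$\{b_i,c\}$ are its two singletons. Those strictly contained in $\{i,o,b_i\}$ are
$\{o\}$, $\{b_i\}$, $\{i,o\}$. Those strictly contained in $A_i\cup B_i$ are
$A_i$, $B_i$, singletons, and pairs $\{b_i,c\}$. In each case their values do not
exceed that of the union.

Let $g$ extend the frame. Then $w\in C(\hat g)$. Take any $x\in C(\hat g)$. The
singletons outside $M$ are tight members, so $x_c\geqslant w_c$ for $c\notin M$.
The member $N\setminus\{o\}$ gives $x_o\leqslant w_o$, hence $x_o=w_o$. The member
$\{i,o\}$ then gives $x_i\geqslant w_i$ for $i\in M$. As $x(N)=w(N)$, we get
$x=w$. So all tight coalitions are effective, and (V1) holds because $\hat g$ is
$w$-anchored.

For each listed pair, $S$ and $T$ lie in the plateau of $S\cup T$, so
$\1^S-\1^T$ is a tie. Let $y$ be orthogonal to these ties. Then $y_c=y_o$ for
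$c\notin M\cup\bigcup_iB_i$, the vector $y$ is constant on each $B_i$, and
\[
\kappa y_{b_i}=(\kappa+w_i)y_o,\qquad y_i+y_o=y_{b_i}.
\]
Hence $y=(y_o/\kappa)w$, and $y(N)=0$ forces $y=0$. This proves (V2).
\end{proof}

The first consequence is that being a vertex puts no restriction on subgames,
apart from monotonicity and rationality.

\begin{theorem}\label{th:sub}
Let $\mu$ be a monotone game with rational values on a set $M_0$. For all large
$n$, there is a vertex of $\cMBG(n)$ whose restriction to the subsets of $M_0$ is
a positive multiple of $\mu$.
\end{theorem}

\begin{proof}
We may assume that $\mu$ has integer values. Give the weight $\mu(M_0)$ to each
player of $M_0$. For each nonempty $S\subseteq M_0$, add a player $c_S$ of weight
$\mu(S)$, and let $M$ be the resulting set. Extend the frame of $M$ by giving the
value $\mu(S)$ to $S$, $\{c_S\}$ and $S\cup\{c_S\}$.

Condition (S1) is clear, and (S3) holds because $\{c_S\}$ is tight. Among the new
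members, (S2) follows from the monotonicity of $\mu$. No nonempty member of the
frame is contained in $M$. If a new member is contained in a union from the frame,
these are $\{i\}$ and $\{i,o,b_i\}$ for some $i\in M$, and
$g(\{i\})\leqslant w_i\leqslant g(\{i,o,b_i\})$. So we have a scheme, and
Lemma~\ref{lem:frame} applies.
\end{proof}

\subsection{Vertex enumeration}
Let $\nu_n$ be the number of vertices of $\cMBG(n)$. Let $f(m)$ be the largest
number of $w$-anchored games on $m$ players, over all $w\in\ZZ_+^m$. We include
the short proof of the following bound.

\begin{lemma}\label{lem:four}
$f(m)\leqslant\binom{2d}{d}$, where $d=2^m-1$.
\end{lemma}

\begin{proof}
Let $O\subset\RR^d$ be the polytope of monotone games $u\leqslant w$. Every
$w$-anchored game is a vertex of $O$, because a perturbation feasible in both
directions is constant on plateaus and vanishes on tight coalitions.

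Let $\Delta$ be the convex hull of $0$ and the unit vectors of $\RR^d$. The outer
normals of the inequalities defining $O$ are integer vectors of $\Delta-\Delta$.
At each vertex, choose $d$ linearly independent normals of active inequalities.
With $0$, they span a simplex of volume at least $1/d!$, which lies in
$\Delta-\Delta$ and in the normal cone of the vertex. These simplices have
disjoint interiors, and $\Delta-\Delta$ has volume $\binom{2d}{d}/d!$
\cite{rosh57}.
\end{proof}

\begin{theorem}\label{th:count}
The limit $\gamma=\lim_{n\to\infty}2^{-n}\log_2\nu_n$ exists. It satisfies
\[
\gamma=\sup_{m\geqslant1}\frac{\log_2(2f(m))}{2^m}\qquad\text{and}\qquad
1.04<\frac{\log_218}{4}\leqslant\gamma\leqslant2.
\]
\end{theorem}

\begin{proof}
Let $\gamma$ denote the supremum.

\medskip\noindent
{\it 1. Bounds on $\gamma$.} Lemma~\ref{lem:four} gives
$2f(m)\leqslant4^{2^m}$, so $\gamma\leqslant2$. For $w=(1,2)$, there are eight
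anchored games with $u(1)\in\{0,1\}$, $u(2)\in\{0,2\}$ and
$u(12)\in\{\max(u(1),u(2)),3\}$. A ninth one is $u(1)=u(2)=u(12)=1$. Hence
$2f(2)\geqslant18$.

\medskip\noindent
{\it 2. Upper bound on $\nu_n$.} Let $v$ be a vertex of $\cMBG(n)$, and let $x$ be
a vertex of $C(v)$. Consider the equations $y(S)=y(T)$, for all $S,T$ which are
tight for $x$ and lie in the same plateau. The vector $x$ satisfies them. Let $y$
be a solution with $y(N)=0$. By (V2), it vanishes on $\cE(v)$. By (V1), it then
vanishes on all coalitions tight for $x$. Since $x$ is a vertex of the core,
$y=0$.

Thus $x$ is determined by $x(N)=1$ and by $n-1$ homogeneous equations with
coefficients in $\{-1,0,1\}$. So $x$ is rational and takes at most $3^{n^2}$
values. For a given $x$, let $h$ be a common denominator of its entries. By (V1),
$hv$ is $hx$-anchored. Therefore $\nu_n\leqslant3^{n^2}f(n)$, and
$\limsup2^{-n}\log_2\nu_n\leqslant\gamma$.

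\medskip\noindent
{\it 3. Lower bound on $\nu_n$.} Fix a set $M$ of $m$ players and $w\in\ZZ^M_+$
attaining $f(m)$, and build the frame. Call $H\subseteq N\setminus M$ {\it free}
if $3\kappa<|H|<n-m-1$. There are $(1-o(1))2^{n-m}$ free sets, and no member of
the frame has a free trace on $N\setminus M$.

For each free $H$, choose a $w$-anchored game $u_H$ on $M$ and a bit
$\epsilon_H$. Extend the frame by
\[
g(H\cup L)=w(H)+u_H(L)
\]
for all $L\subseteq M$ with $u_H(L)>0$, and also for $L=\varnothing$ if
$\epsilon_H=1$. Conditions (S1) and (S3) hold because $u_H$ is anchored.

For (S2), the new members are too large to be contained in a union from the frame.
So consider a member $R\subseteq H\cup L$, with $H$ free and $L\subseteq M$. If
$R\setminus M=H$, we use the monotonicity of $u_H$. Otherwise $R$ misses a player
of $H$, whose weight is at least $\kappa$, and
\begin{equation}\label{eq:gap}
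g(R)\leqslant w(R)\leqslant w(H)-\kappa+w(M)<w(H).
\end{equation}
Hence $g$ is a scheme, and Lemma~\ref{lem:frame} yields a vertex.

By (\ref{eq:gap}), we have $u_H(L)=\max(0,\hat g(H\cup L)-w(H))$, and
$\epsilon_H=1$ iff $\hat g(H)=w(H)$. So different choices give different vertices,
and
\[
\nu_n\geqslant(2f(m))^{(1-o(1))2^{n-m}}.
\]
As $m$ is arbitrary, $\liminf2^{-n}\log_2\nu_n\geqslant\gamma$.
\end{proof}

A 0-1-valued vertex of $\cMBG(n)$ is a vertex of $\cBG_+(n)$, and the latter
polytope has at most $n2^{2^{n-1}}$ vertices. Hence the proportion of 0-1-valued
vertices of $\cMBG(n)$ tends to 0 doubly exponentially. This extends the
observation made in \cite{ggm} for $n=4$.

\section{Which edges have a point core?}\label{sec:pc}
Consider an edge of $\cBG_+(n)$ whose two ends have a point core. By
\cite[Theorem 20]{ggm}, all games of the edge have a point core if the two veto
players coincide or if $n\leqslant4$. The pair of Example~\ref{ex:five} is offered
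there as a counterexample for $n=5$, but it is not an edge. In fact no hypothesis
is needed.

\begin{theorem}\label{th:core}
Let $\cF$ be a face of $\cBG_+(n)$ which is a simplex, with vertices
$v_1,\ldots,v_r$. For every probability vector $\lambda\in\RR^r$,
\[
C\Big(\sum_j\lambda_jv_j\Big)=\sum_j\lambda_jC(v_j).
\]
In particular, for every $n$, if both ends of an edge have a point core, so do all
its games.
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $x$ be in the core of
$v=\sum_j\lambda_jv_j$, and apply Lemma~\ref{lem:dec}. Only vertices of $\cF$ can
get a positive coefficient, and barycentric coordinates in a simplex are unique.
Writing $v_j=v_{\cD_j}$, we obtain $\lambda_j=\sum_k\mu_{k,\cD_j}$. Hence
\[
x=\sum_j\sum_{k\in V(\cD_j)}\mu_{k,\cD_j}\1^{\{k\}}\in\sum_j\lambda_jC(v_j).\qedhere
\]
\end{proof}

The result does not extend to all faces of dimension 2.

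\begin{example}
Let $n=4$ and $\cB=\{13,24,14,23\}$. The face $\cF(\cB,\cP\setminus\cB)$ is a
square, whose vertices $\cB^1,\ldots,\cB^4$ have a point core. The core of its
center contains both $(\frac12,\frac12,0,0)$ and $(0,0,\frac12,\frac12)$.
\end{example}

\section{Concluding remarks}\label{sec:con}
The face lattices of $\cBG(n)$, $\cBG_\alpha(n)$ and $\cBG_+(n)$ are now described
in terms of balanced collections. Although the vertices of $\cBG_+(n)$ are simple
and its graph has a small diameter, its faces are as complicated as arbitrary
0-1-polytopes. In particular, by Theorem~\ref{th:univ}, any adjacency criterion
for $\cBG_+(n)$ must also decide adjacency in a 0-1-polytope given by a list of
$n$ vertices. This explains the linear feasibility condition in
Theorem~\ref{th:adj}.

For $\cMBG(n)$, Theorem~\ref{th:mon} is a criterion rather than a list of the
vertices, and Theorem~\ref{th:sub} indicates that a simple list should not be
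expected. We have not determined the constant $\gamma$ of Theorem~\ref{th:count}.
Any lower bound on a value $f(m)$ gives a lower bound on $\gamma$, but we do not
know whether $\gamma<2$.

\end{document}
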